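\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\eBL}{\eps_{\mathrm{BL}}}
\newcommand{\cV}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}
\let\subset\subseteq

\title{A short proof of the spanning bandwidth theorem in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Ehrenm\"uller, Schnitzer and Taraz showed that for $p\gg(\log n/n)^{1/\Delta}$ the following holds a.a.s. Every spanning subgraph of $G(n,p)$ with minimum degree $\big(\frac{k-1}{k}+o(1)\big)pn$ and many copies of $K_s$ in each neighbourhood contains every $n$-vertex graph of maximum degree $\Delta$ and bandwidth $o(n)$ which has a $k$-colouring in which $Cp^{-2}$ vertices see at most $s$ colours.

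We give a short proof, working directly from the sparse regularity, inheritance and blow-up lemmas. We also show that the statement needs a bound on $s$. The original argument applies for $s\le\Delta$ and ours for $s\le\max(\Delta,2\Delta-3)$; for $\Delta\ge4$ the statement is false for every larger $s$.
\end{abstract}
\maketitle

\section{Introduction}

Since Dirac's theorem on Hamilton cycles~\cite{Dirac}, much work has gone into finding the minimum degree which guarantees a prescribed spanning subgraph. Up to a small error in the degree, many of the answers are contained in a theorem of B\"ottcher, Schacht and Taraz. A graph has \emph{bandwidth} at most $b$ if its vertices can be listed so that the ends of every edge are at most $b$ places apart.

\begin{theorem}[Bandwidth Theorem~\cite{BST}]\label{thm:BST}
Given $\gamma>0$, $\Delta$ and $k$, there is $\beta>0$ such that, for large $n$, every $n$-vertex graph with minimum degree at least $\big(\frac{k-1}{k}+\gamma\big)n$ contains every $k$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
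\end{theorem}

One can ask what remains of such results when the host graph is a subgraph of $G(n,p)$ and degrees are measured against $pn$. Lee and Sudakov~\cite{LS} settled this for Dirac's theorem. For Theorem~\ref{thm:BST}, Huang, Lee and Sudakov~\cite{HLS} treated constant $p$, and Allen, B\"ottcher, Ehrenm\"uller and Taraz proved the following. As usual, a.a.s.\ means with probability tending to $1$.

\begin{theorem}[Sparse Bandwidth Theorem~\cite{ABET}]\label{thm:ABET}
Given $\gamma>0$, $\Delta\ge2$ and $k$, there are $\beta^*,C^*>0$ such that, if $p\ge C^*(\log n/n)^{1/\Delta}$, then a.a.s.\ every spanning subgraph of $G(n,p)$ with minimum degree at least $\big(\frac{k-1}{k}+\gamma\big)pn$ contains every $k$-colourable $n$-vertex graph with maximum degree at most $\Delta$, bandwidth at most $\beta^*n$, and at least $C^*p^{-2}$ vertices lying in no triangle.
\end{theorem}

The hypothesis on triangles is needed because the neighbourhoods of $\Omega(p^{-2})$ vertices can be emptied of edges at little cost to the minimum degree~\cite{HLS}. Allen, B\"ottcher, Ehrenm\"uller, Schnitzer and Taraz~\cite{ABEST} showed that it can be traded for a hypothesis on the neighbourhoods in the host graph. Our purpose is to give a short proof of their theorem.

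\begin{theorem}[Main result; cf.\ {\cite[Theorem~3]{ABEST}}]\label{thm:main}
Given $\gamma>0$, $\Delta\ge2$, $k\ge2$ and $0\le s\le k-1$, there are $\beta^*,C^*>0$ with the following property. Let $p\ge C^*(\log n/n)^{1/\Delta}$. In the case $s>\max(\Delta,2\Delta-3)$, let also $p\ge C^*(\log n/n)^{2/(s+3)}$. Then a.a.s.\ $\Gamma=G(n,p)$ is such that $G$ contains a copy of $H$ whenever
\begin{enumerate}[label=\upshape(\alph*)]
\item $G$ is a spanning subgraph of $\Gamma$ with $\delta(G)\ge\big(\frac{k-1}{k}+\gamma\big)pn$ in which every neighbourhood $N_G(v)$ contains at least $\gamma p^{\binom s2}(pn)^s$ copies of $K_s$, and
\item $H$ is an $n$-vertex graph with $\Delta(H)\le\Delta$ and bandwidth at most $\beta^*n$, which has a proper $k$-colouring in which at least $C^*p^{-2}$ vertices have at most $s$ colours on their neighbourhood.
\end{enumerate}
\end{theorem}

The second condition on $p$ does not appear in~\cite{ABEST}, so we say exactly how the statements compare. No vertex of $H$ sees more than $\Delta$ colours, so the cases of interest are $s\le\Delta$, and there the statements are identical. These are also the cases to which the proof in~\cite{ABEST} applies: it bounds the common neighbourhood of $j$ vertices by $2p^jn$ for all $j\le s$, and establishes this bound only for $j\le\Delta$. The statements remain identical up to $s=2\Delta-3$. Beyond that, \emph{the statement without the second condition is false for every $\Delta\ge4$}, as we show in Section~\ref{sec:remarks}. For $\Delta\in\{2,3\}$ and $s>\Delta$ we do not know whether the condition can be dropped.

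The only earlier proof we know is that of~\cite{ABEST}. It imports three substantial lemmas from~\cite{ABET}. These find a spanning `backbone' in the reduced graph, distribute $H$ along it, and rebalance the clusters of $G$. (Tools from~\cite{ABET} also underlie the recent sparse Sauer--Spencer theorem~\cite{ABKN}.) It adds a pre-embedding lemma, whose proof samples clusters at random, regularises the sample again, recolours part of $H$ with $k+1$ colours, and tracks candidate sets in two partitions at once. We use none of these four lemmas, nor Theorems~\ref{thm:BST} and~\ref{thm:ABET}.

\subsection{Outline of the paper}
We keep the plan of~\cite{ABEST,ABET}: partition $G$, cover its $O(p^{-2})$ exceptional vertices by small pieces of $H$, and finish with the sparse blow-up lemma. Two changes make the proof short.

First, we distribute $H$ over \emph{all} $k$-cliques of the reduced graph. Then the load of any cluster can be passed to any other by reassigning a single vertex of $H$. So $H$ can be fitted to the clusters exactly, and neither a backbone nor a rebalancing of $G$ is needed.

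Second, we build the sets which lead from an exceptional vertex to the clusters \emph{one at a time}, each as a common neighbour of at most $k$ earlier sets. This replaces the sampling and the refined partition. It also replaces the recolouring, since an awkward vertex of $H$ can simply be given a set of its own.

Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:lemmas} states three main lemmas. These are proved in Sections~\ref{sec:GH} and~\ref{sec:pre} and combined in Section~\ref{sec:proof}. Section~\ref{sec:remarks} contains the counterexample. Further borrowed ideas are credited where they are used.

\section{Preliminaries}\label{sec:prelim}

We write $N_G(J,A)$ for the set of vertices of $A$ adjacent in $G$ to all of $J$, so $N_G(\emptyset,A)=A$. We put $\deg_G(v,A)=|N_G(v,A)|$ and $e_G(X,Y)=\sum_{v\in X}\deg_G(v,Y)$. We take $n$ to be large and ignore harmless rounding.

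Fix $\gamma,\Delta,k,s$. We may assume $\gamma\le1/k$. We may also assume $s\ge1$, since the hypotheses for $s=0$ then imply those for $s=1$. Put
\[d=\gamma/20\qquad\text{and}\qquad \ell=k^2+k.\]
Until Section~\ref{sec:remarks}, $\Gamma$, $G$ and $H$ are as in Theorem~\ref{thm:main}, and $\sigma\colon V(H)\to[k]$ is the given colouring. A vertex of $H$ is \emph{special} if its neighbourhood has at most $s$ colours. The assumptions on $p$ give
\begin{equation}\label{eq:p}
p^\Delta n\ge C^*\log n,\qquad\text{and}\qquad p^{(s+3)/2}n\ge C^*\log n\quad\text{if }s\ge3.
\end{equation}
In particular $p^{-2}=o(n)$, $p^{-1}=o(pn)$ and $pn\ge C^*p^{-1}\log n$.

Every statement below about $\Gamma$ or $G$ is meant to hold a.a.s., for all the graphs and sets it mentions simultaneously, provided $C^*$ is large in terms of its constants. We use finitely many such statements and choose $C^*$ last. Constants implicit in $O(\cdot)$ never depend on $C^*$.

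\subsection{The sparse regularity method}
The \emph{$p$-density} of a pair $(X,Y)$ of disjoint sets is $e_G(X,Y)/(p|X||Y|)$. An \emph{$\alpha$-subpair} is a pair of subsets $X'\subset X$, $Y'\subset Y$ with $|X'|\ge\alpha|X|$ and $|Y'|\ge\alpha|Y|$. We call $(X,Y)$ \emph{$\eps$-regular} if every $\eps$-subpair has $p$-density at least $d-\eps$. In~\cite{blowup} this is called $(\eps,d,p)$-regular.

\begin{proposition}\label{prop:reg}
Let $(X,Y)$ be $\eps$-regular, where $\eps\le1/2$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{reg:sub} Every $\alpha$-subpair is $(\eps/\alpha)$-regular.
\item\label{reg:deg} If $Y'\subset Y$ and $|Y'|\ge\eps|Y|$, then fewer than $\eps|X|$ vertices $v\in X$ have $\deg_G(v,Y')<(d-\eps)p|Y'|$.
\item\label{reg:pert} If $X',Y'$ are disjoint, $|X\triangle X'|\le\eps^2|X|$ and $|Y\triangle Y'|\le\eps^2|Y|$, then $(X',Y')$ is $3\eps$-regular.
\end{enumerate}
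\end{proposition}
\begin{proof}
The first two parts are immediate. For the third, intersecting a $3\eps$-subpair of $(X',Y')$ with $(X,Y)$ removes at most an $\eps/2$-fraction of each side and leaves an $\eps$-subpair of $(X,Y)$.
\end{proof}

We need the following weak forms of two standard results.

\begin{lemma}[Sparse regularity lemma~\cite{Koh,KR}]\label{lem:SRL}
For each $\eta>0$ there are $c>0$ and $t_1$ with the following property. Suppose that in a graph on $N\ge t_1$ vertices, all pairs of disjoint sets of size at least $cN$ have $p$-density at most $2$. Then there are $t$ disjoint parts of equal size, with $1/\eta\le t\le t_1$, which cover all but at most $\eta N$ vertices, such that at most $\eta t^2$ pairs of parts are \emph{irregular}, meaning neither $\eta$-regular nor of $p$-density below $d$.
\end{lemma}

\begin{lemma}[Regularity inheritance~\cite{blowup}]\label{lem:inh}
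For each $\eps'>0$ there are $\eps,C>0$ such that the following holds for every $\eps$-regular pair $(X,Y)$, where $m=\min(|X|,|Y|)$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{inh:one} If $|X|\ge Cp^{-2}\log n$ and $|Y|\ge Cp^{-1}\log n$, then $\big(N_\Gamma(z,X),Y\big)$ is $\eps'$-regular for all but at most $Cp^{-1}\log(en/m)$ vertices $z$.
\item\label{inh:two} If $m\ge Cp^{-2}\log n$, then $\big(N_\Gamma(z,X),N_\Gamma(z,Y)\big)$ is $\eps'$-regular for all but at most $Cp^{-2}\log(en/m)$ vertices $z$.
\end{enumerate}
\end{lemma}

The next definition collects what the blow-up lemma asks of $G$.

\begin{definition}[Good families]
Let $R$ be a graph on $[r]$ with a $K_k$-factor $R'$, and let $\cV=(V_a)_{a\in[r]}$ be a family of disjoint subsets of $V(G)$, called \emph{clusters}. We call $\cV$ \emph{$\eps$-regular on $R$} if $|V_a|=(1\pm\eps)n/r$ for all $a$ and $(V_a,V_b)$ is $\eps$-regular for all $ab\in E(R)$. A vertex $u\in V_a$ is \emph{$\eps$-good} if, for all $b,c$ with $bc\in E(R')$,
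\begin{enumerate}[label=\upshape(G\arabic*)]
\item\label{G1} $\deg_\Gamma(u,V_b)=(1\pm\eps)p|V_b|$,
\item\label{G2} $\big(N_\Gamma(u,V_b),V_c\big)$ and $\big(N_\Gamma(u,V_b),N_\Gamma(u,V_c)\big)$ are $\eps$-regular, and
\item\label{G3} $\deg_G(u,V_b)\ge(d-\eps)p|V_b|$ if $c=a$.
\end{enumerate}
The family $\cV$ is \emph{$\eps$-good} if it is $\eps$-regular on $R$ and all its vertices are $\eps$-good.
\end{definition}

\begin{proposition}\label{prop:del}
Let $\eps\le1/10$, let $\cV$ be $\eps$-regular on $R$, and let $|Z|\le\eps n/(2r)$. Suppose that every $u\in\bigcup_aV_a\setminus Z$ is $\eps$-good and has $\deg_\Gamma(u,Z\cap V_b)\le\eps p|V_b|$ for all $b$. Then $(V_a\setminus Z)_{a\in[r]}$ is $4\eps$-good.
\end{proposition}
\begin{proof}
Each cluster loses at most an $\eps$-fraction, and the degrees in \ref{G1} and \ref{G3} drop by at most $\eps p|V_b|$. So every set in \ref{G2} keeps at least half its vertices, and Proposition~\ref{prop:reg}\ref{reg:sub} applies.
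\end{proof}

In the next definition, $A_y$ is the set into which $y$ is to be embedded, and $J_y$ consists of the images of the neighbours of $y$ which are already embedded.

\begin{definition}[Extendable families]
Let $F$ be a graph. A family $(A_y,J_y)_{y\in V(F)}$ of pairs of subsets of $V(G)$ is \emph{$\eps$-extendable on $F$} if, for all vertices $y$ and edges $yy'$ of $F$,
\begin{enumerate}[label=\upshape(E\arabic*)]
\item\label{E1} $|N_\Gamma(J_y,A_y)|=(1\pm\eps)p^{|J_y|}|A_y|$,
\item\label{E2} $|N_G(J_y,A_y)|\ge\big((d-\eps)p\big)^{|J_y|}|A_y|$, and
\item\label{E3} $\big(N_\Gamma(J_y,A_y),N_\Gamma(J_{y'},A_{y'})\big)$ is $\eps$-regular.
\end{enumerate}
\end{definition}

Given a homomorphism $f\colon F\to R$, we call $y$ a \emph{buffer vertex} if $f$ maps every edge containing $y$ or a neighbour of $y$ to an edge of $R'$.

\begin{lemma}[Sparse blow-up lemma {\cite[Lemma~1.21]{blowup}}]\label{lem:BL}
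There is $\eBL>0$ such that the following holds for each $r_1$. Let $\cV$ be $\eBL$-good, with $r\le r_1$. Let $\Delta(F)\le\Delta$, and let $f\colon F\to R$ be a homomorphism such that each $f^{-1}(a)$ has $|V_a|$ vertices, at least a quarter of them buffer vertices. Let $(V_{f(y)},J_y)$ be $\eBL$-extendable on $F$, where the sets $J_y$ avoid the clusters, at most $\eBL n/r$ of them are nonempty, no vertex is in more than $\Delta$ of them, and $|J_y|+\deg_F(y)\le\Delta$. Then there is an embedding $\psi$ of $F$ into $G$ with $\psi(y)\in N_G(J_y,V_{f(y)})$ for all $y$.
\end{lemma}

In the notation of~\cite{blowup}, this is the case $\Delta_{R'}=k-1$, $\Delta_J=\Delta$, $\alpha=1/4$, $\zeta=2^{-\Delta}$ and $\kappa=2$, with image restrictions $N_G(J_y,V_{f(y)})$ and with $\eBL$ lowered below $d/2$ and $\rho/2$.

\subsection{Concentration inequalities}
Parts \ref{ch:edges} and \ref{ch:deg} below are the usual consequences of Chernoff's inequality and a union bound (see~\cite{ABET,JLR}). Part \ref{ch:small} follows from \ref{ch:deg} by enlarging $X$ to size $\theta n$.

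\begin{proposition}\label{prop:ch}
For each $\eta,\theta\in(0,1)$ there is $C$ such that the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{ch:edges} If $|X|,|Y|\ge Cp^{-1}\log n$, then $e_\Gamma(X,Y)\le(1+\eta)p|X||Y|$.
\item\label{ch:deg} If $|X|\ge Cp^{-1}\log n$, then all but at most $Cp^{-1}\log(en/|X|)$ vertices $z$ have $\deg_\Gamma(z,X)=(1\pm\eta)p|X|$.
\item\label{ch:small} If $|X|\le\theta n$, then at most $C/p$ vertices $z$ have $\deg_\Gamma(z,X)>2\theta pn$.
\end{enumerate}
\end{proposition}

We also use Spencer's theorem on extension counts, in the case of cliques.

\begin{theorem}[{\cite[Theorem~2]{Spencer}}, see also {\cite[Theorem~1]{SW}}]\label{thm:ext}
For all $i,j\ge1$ there is $C$ such that, if $p^{i+(j-1)/2}n\ge C\log n$, then a.a.s.\ the common neighbourhood of any $i$ vertices of $G(n,p)$ contains $(1\pm\frac12)\binom{n-i}{j}p^{ij+\binom j2}$ copies of $K_j$.
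\end{theorem}

By~\eqref{eq:p}, it follows that $\Gamma$ has degrees at most $2pn$ and codegrees at most $2p^2n$, and that for $s\ge2$
\begin{equation}\label{eq:tri}
\text{every triangle of $\Gamma$ lies in at most $2p^{\binom{s+1}{2}-3}n^{s-2}$ copies of $K_{s+1}$.}
\end{equation}
This is trivial for $s=2$, and otherwise is the case $i=3$, $j=s-2$. It is the only use of the second inequality in~\eqref{eq:p}.

\subsection{Cliques in the reduced graph}
The Hajnal--Szemer\'edi theorem~\cite{HS} states that a graph on $N$ vertices with minimum degree at least $\frac{k-1}{k}N$ has $\lfloor N/k\rfloor$ disjoint copies of $K_k$.

An \emph{ordered clique} is a tuple $Q=(Q(1),\dots,Q(k))$ of pairwise adjacent vertices. A \emph{walk} is a sequence of ordered cliques in which consecutive terms differ in at most one coordinate. The exchange argument for \ref{walk:conn} below is taken from~\cite{ABEST}.

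\begin{proposition}\label{prop:walk}
Let $R$ be a graph.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{walk:hom} Let $(Q_j)$ be a walk in $R$, and let $\sigma$ be a proper $k$-colouring of a graph $F$. If the indices $j(y)$ differ by at most one along the edges of $F$, then $y\mapsto Q_{j(y)}(\sigma(y))$ is a homomorphism $F\to R$.
\item\label{walk:conn} If any $k$ vertices of $R$ have a common neighbour, then any two ordered cliques are the ends of a walk $Q_0,\dots,Q_{k^2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For an edge $yy'$, the cliques $Q_{j(y)}$ and $Q_{j(y')}$ agree in at least one of the distinct coordinates $\sigma(y),\sigma(y')$. So the two images are distinct entries of one clique, which gives \ref{walk:hom}.

For \ref{walk:conn}, suppose the current clique agrees with the target $Q$ in the first $j-1$ coordinates. For $i=j+1,\dots,k$ in turn, replace entry $i$ by a common neighbour of $Q(j)$ and the other $k-1$ entries. Now entry $j$ can be replaced by $Q(j)$. This takes at most $k$ steps for each $j$.
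\end{proof}

\section{Main lemmas}\label{sec:lemmas}

The first lemma partitions $G$. Unlike its counterpart in~\cite{ABET}, it provides no backbone and asks only for roughly equal clusters.

\begin{lemma}[Lemma for $G$]\label{lem:G}
For each $\eps>0$ there are $r_1$ and $C_0$ such that the following exist: a graph $R$ on $[r]$ with $r\le r_1$ and
\begin{equation}\label{eq:R}
\delta(R)\ge\big(\tfrac{k-1}{k}+\tfrac\gamma2\big)r,
\end{equation}
a $K_k$-factor $R'$ of $R$, and a partition of $V(G)$ into an $\eps$-good family $\cV$ and a set $V_0$ with $|V_0|\le C_0p^{-2}$.
\end{lemma}

By~\eqref{eq:R}, any $k$ vertices of $R$ have a common neighbour.

The second lemma assigns a graph of small bandwidth to the clusters with exactly prescribed loads, keeping a given assignment on a short stretch. A \emph{$\beta$-levelling} of a graph $F$ is a map $\tau\colon V(F)\to\mathbb Z\cap[-2/\beta,2/\beta]$ which changes by at most one along edges and has at most $\beta n$ vertices on each \emph{level} $\tau^{-1}(j)$.

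\begin{lemma}[Lemma for $H$]\label{lem:H}
For each $r_1$ there is $\beta>0$ with the following property. Let $R$ be a graph on $[r]$ satisfying~\eqref{eq:R}, with $r\le r_1$, a $K_k$-factor $R'$ and an ordered clique $Q$. Let $n_a=(1\pm d)n/r$ be integers for $a\in[r]$. Let $F$ be a graph on $\sum_an_a$ vertices with $\Delta(F)\le\Delta$, a proper $k$-colouring $\sigma$ and a $\beta$-levelling $\tau$. Let $g\colon F\to R$ be a homomorphism with $g(y)=Q(\sigma(y))$ whenever $|\tau(y)|\ge\ell$.

Then there is a homomorphism $f\colon F\to R$, equal to $g$ wherever $|\tau|\le\ell$, such that each $f^{-1}(a)$ has exactly $n_a$ vertices, at least a quarter of them buffer vertices.
\end{lemma}

The third lemma covers $V_0$. It is the only one that uses the copies of $K_s$.

\begin{lemma}[Pre-embedding lemma]\label{lem:pre}
For each $\eps'>0$ there is $\eps>0$ such that the following holds for all $r_1$ and $C_0$. Let $R,R',\cV,V_0$ be as in Lemma~\ref{lem:G}, and let $Q$ be an ordered clique of $R$. Let $X$ be a set of $|V_0|$ special vertices of $H$ at pairwise distances greater than $2\ell$.

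Then there are a set $D\subset V(H)$, an embedding $\phi$ of $H[D]$ into $G$, and a homomorphism $g\colon H-D\to R$ such that, with $V'_a=V_a\setminus\phi(D)$ and $J_y=\phi(N_H(y)\cap D)$,
\begin{enumerate}[label=\upshape(P\arabic*)]
\item\label{P1} $V_0\subset\phi(D)$, and all of $D$ is within distance $k$ of $X$,
\item\label{P2} $g(y)=Q(\sigma(y))$ whenever $\dist(y,X)\ge\ell$,
\item\label{P3} $(V'_a)_{a\in[r]}$ is $\eps'$-good, and
\item\label{P4} $(V'_{g(y)},J_y)$ is $\eps'$-extendable on $H-D$.
\end{enumerate}
\end{lemma}

\section{Proofs of the lemmas for $G$ and $H$}\label{sec:GH}

The first proof is the usual redistribution of badly placed vertices, as in~\cite{ABET}.

\begin{proof}[Proof of Lemma~\ref{lem:G}]
We may assume $\eps\le1/10$. Put $\eps_1=\eps/4$ and let $\eta>0$ be sufficiently small. By Proposition~\ref{prop:ch}\ref{ch:edges} we can apply Lemma~\ref{lem:SRL} to $G$ with parameter $\eta^2$; let $r_1$ be its bound $t_1$. At most $2\eta t$ of the $t$ parts are in more than $\eta t$ irregular pairs. Discard these, and fewer than $k$ others, to leave parts $U_1,\dots,U_r$ with $k\mid r$. Let $m$ be their size and $U_0$ the set of all other vertices, so that $|U_0|\le4\eta n$.

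Let $ab$ be an edge of $R$ when $(U_a,U_b)$ is $\eta$-regular. Counting the edges at $U_a$ with Proposition~\ref{prop:ch}\ref{ch:edges} gives
\[
\big(\tfrac{k-1}{k}+\gamma\big)pnm\le(1+\eta)pm^2\big(\deg_R(a)+2\eta r+1\big)+dpm^2r+8\eta pnm .
\]
As $mr\le n$, this implies~\eqref{eq:R}. The Hajnal--Szemer\'edi theorem now gives a $K_k$-factor $R'$.

Call a vertex $u$ \emph{typical} if $\deg_\Gamma(u,U_0)\le8\eta pn$ and $\deg_\Gamma(u,U_b)\le(1+\eta)pm$ for all $b\in[r]$. By Proposition~\ref{prop:ch}, all but $O(1/p)$ vertices are typical. Say that $a$ \emph{suits} $u$ if $\deg_G(u,U_b)\ge(d-\eta)pm$ whenever $ab\in E(R')$. By the same count as above, a typical vertex has fewer than $dpm$ neighbours in at most $(\frac1k-\frac\gamma2)r$ parts. Since $R'$ has $r/k$ cliques, at least $\gamma r/2$ indices suit it.

From each $U_a$ remove the vertices which $a$ does not suit. By Proposition~\ref{prop:reg}\ref{reg:deg} there are at most $k\eta m$ of them. Distribute these vertices and those of $U_0$ one at a time. Each goes to the part which has so far received fewest, among those which suit it (among all parts, if it is not typical). Then no part receives more than $2(k+4)\eta n/(\gamma r)+1$ vertices.

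Call the resulting sets $V_a$. As $\eta$ is small, Proposition~\ref{prop:reg}\ref{reg:pert} shows that they are $\eps_1$-regular on $R$, and indeed regular enough for Lemma~\ref{lem:inh} with $\eps'=\eps_1$. They have linear size, so by that lemma and Proposition~\ref{prop:ch}\ref{ch:deg}, only $O(p^{-2})$ vertices violate \ref{G1} or \ref{G2} with parameter $\eps_1$. A typical vertex satisfies \ref{G3} unless it has more than $2k\eta pn/r$ neighbours in some $U_b\setminus V_b$. By Proposition~\ref{prop:ch}\ref{ch:small} only $O(1/p)$ vertices do. So the set $B$ of vertices which are not $\eps_1$-good has size $O(p^{-2})=o(n)$.

Let $B'$ be the set of vertices with more than $\eps_1pn/(4r)$ $\Gamma$-neighbours in $B$, and put $V_0=B\cup B'$. Again $|B'|=O(1/p)=o(pn)$. Hence every vertex outside $V_0$ has at most $\eps_1pn/(2r)$ $\Gamma$-neighbours in $V_0$. By Proposition~\ref{prop:del}, the family $(V_a\setminus V_0)$ is $\eps$-good.
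\end{proof}

Random assignments of segments of $H$ appear in~\cite{ABET,KT}. Allocations based on fractional clique tilings and local corrections are used in~\cite{LSM}.

\begin{proof}[Proof of Lemma~\ref{lem:H}]
In this proof, implicit constants depend only on $\gamma$, $\Delta$, $k$ and $r_1$.

We first give weights to the $k$-cliques $K$ of $R$. Put $\lambda=\gamma r^{-k}/40$. Give every $K$ weight $\lambda n$, and every clique of $R'$ an additional $n/(2r)$. The weight at $a$ now falls short of $n_a$ by some $m_a=(1\pm\gamma/5)n/(2r)$. Replace each $a$ by an independent set of $m_a$ copies. By~\eqref{eq:R}, the Hajnal--Szemer\'edi theorem applies to the resulting graph. For each clique it provides, add one to the weight of the corresponding clique of $R$. We obtain weights with
\[
\sum_{K\ni a}w(K)=n_a\pm O(1),\qquad w(K)\ge\lambda n,\qquad w(K)\ge\frac{n}{2r}\ \text{ if }K\subset R'.
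\]

Group the levels into \emph{segments} of $\lceil\beta^{-1/2}\rceil$ consecutive levels, so that one \emph{central} segment contains the levels from $-\ell-k^2$ to $\ell$. There are $O(\beta^{-1/2})$ segments, each with $O(\beta^{1/2}n)$ vertices. Independently for each segment, choose a clique $K$ with probability proportional to $w(K)$, order it uniformly at random, and send the vertices of colour $i$ to its $i$th entry.

For $a\in K$, let $N_{K,a}$ count the vertices which are sent to $a$ from segments that chose $K$. It has mean $w(K)\pm O(1)$ and variance $O(\beta^{1/2}n^2)$. By Chebyshev's inequality we can fix an outcome with $N_{K,a}=w(K)\pm O(\beta^{1/4}n)$ for all $K$ and $a$.

Now change the ordered clique of the central segment to $Q$. On the first $k^2$ levels of each segment but the first, use instead the terms of a walk from the previous segment's ordered clique to its own. By Proposition~\ref{prop:walk} this gives a homomorphism. It equals $Q\circ\sigma$ where $|\tau|\le\ell$, and it remains a homomorphism when we replace it there by $g$. Call the result $f$.

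Call a vertex \emph{inner} if its segment is not the central one and it lies in neither the first $k^2+2$ nor the last two levels of that segment. All but $O(\beta^{1/2}n)$ vertices are inner, and within distance two of an inner vertex $f$ is given by the ordered clique of its segment. So for all $a\in K$, the segments which chose $K$ contain $w(K)\pm O(\beta^{1/4}n)$ inner vertices mapped to $a$. Also $|f^{-1}(a)|=n_a\pm O(\beta^{1/4}n)$.

It remains to correct the loads. Suppose $|f^{-1}(a)|>n_a$ and $|f^{-1}(b)|<n_b$. Since any $k$ vertices of $R$ have a common neighbour, we can greedily find a $(k-1)$-clique $P$ in the common neighbourhood of $a$ and $b$. In a segment which chose $P\cup\{a\}$, take an inner vertex $y$ with $f(y)=a$ such that neither $y$ nor any of its neighbours has yet been moved. These neighbours are mapped into $P$, so we may move $y$ to $b$.

After $O(\beta^{1/4}n)$ moves all loads are exact. As $w(K)\ge\lambda n$ and $\beta$ is small, we never run out of vertices to move. Finally, an inner vertex of a segment which chose a clique of $R'$ is a buffer vertex unless it is within distance two of a moved vertex. Hence each $f^{-1}(a)$ contains at least $n/(2r)-O(\beta^{1/4}n)\ge n_a/4$ buffer vertices.
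\end{proof}

\section{Proof of the pre-embedding lemma}\label{sec:pre}

To cover $v\in V_0$ by a special vertex $x$, we map $H-x$ to a bounded graph, called a template. We then realise the template by regular pairs in $G$, and embed the vertices near $x$ greedily.

Some non-neighbours of $x$ may have to be embedded in $N_G(v)$, which costs them a factor $p$. As noticed in~\cite{ABEST}, this is affordable if each of them has three neighbours which are embedded later.

Put $L=2k+\Delta^{k+3}$. A \emph{template} is a graph on $[m]$, with $s\le m\le L$, in which every node $j>s$ has at most $k$ neighbours in $[j-1]$. The nodes $1,\dots,s$ are \emph{small} and the others are \emph{large}.

\begin{lemma}\label{lem:temp}
For each special vertex $x$ there are a template $T$, an ordered clique $Q^*$ of large nodes, and a homomorphism $h\colon H-x\to T$ such that
\begin{enumerate}[label=\upshape(T\arabic*)]
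\item\label{T1} $h(y)$ is small for all $y\in N_H(x)$,
\item\label{T2} $h(y)=Q^*(\sigma(y))$ whenever $\dist(x,y)\ge k$, and
\item\label{T3} if $h(y)$ is small and $y\notin N_H(x)$, then at least three neighbours of $y$ are mapped to large nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry we may assume that the colours on $N_H(x)$ lie in $[s]$. Start with the template on $[k+s]$ in which nodes are adjacent if they differ by less than $k$. It contains the walk
\[Q_j=(k+1,\dots,k+j,\ j+1,\dots,k),\qquad 0\le j\le s.\]
Put $Q^*=Q_s$, and $h(y)=Q_j(\sigma(y))$ with $j=\min(\dist(x,y)-1,s)$. By Proposition~\ref{prop:walk}\ref{walk:hom}, and since $s\le k-1$, this is a homomorphism satisfying \ref{T1} and \ref{T2}.

If $y$ violates \ref{T3}, its neighbours occupy at most $s-1$ small nodes and at most two large ones, so at most $k$ nodes in all. Add a new large node adjacent to these, and move $y$ to it. Only vertices within distance $k-1$ of $x$ are ever moved, each at most once. So after at most $\Delta^k$ such steps \ref{T3} holds.
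\end{proof}

To realise templates we use the well-known fact that a dense pair contains a regular one (see~\cite{PRR}).

\begin{lemma}\label{lem:sub}
For $0<\nu\le1/4$ put $\delta(\nu)=\nu^{\lceil2/\nu^3\rceil}$, and let $\alpha>0$. Every pair $(X,Y)$ with $|X|,|Y|\ge\alpha pn$ and $p$-density at least $d$ has a $\nu$-regular $\delta(\nu)$-subpair.
\end{lemma}
\begin{proof}
If $(X,Y)$ is not $\nu$-regular, then by averaging some subpair $(X',Y')$ with sides of size $\lceil\nu|X|\rceil$ and $\lceil\nu|Y|\rceil$ has $p$-density below $d-\nu$. The sets $X'$ and $Y'$ cut $(X,Y)$ into four $\nu$-subpairs, and one of the other three has $p$-density at least $\nu^3$ more than $(X,Y)$. Pass to it and repeat. After $\lceil2/\nu^3\rceil$ steps the $p$-density would exceed $2$, contradicting Proposition~\ref{prop:ch}\ref{ch:edges}.
\end{proof}

It is essential in the next lemma that $\alpha$ does not depend on the number of clusters.

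\begin{lemma}\label{lem:real}
For each $\nu>0$ there are $\alpha,\eps_0>0$ with the following property. Let $R,\cV,V_0$ be as in Lemma~\ref{lem:G} for some $\eps\le\eps_0$. For every template $T$ and every $v\in V(G)$ there are sets $(B_j)_{j\in V(T)}$, and a homomorphism $q$ from the graph on the large nodes to $R$, such that
\begin{enumerate}[label=\upshape(\alph*)]
\item $B_j\subset N_G(v)$ and $|B_j|\ge\alpha pn$ if $j$ is small,
\item $B_j\subset V_{q(j)}$ and $|B_j|\ge\alpha|V_{q(j)}|$ if $j$ is large, and
\item $(B_i,B_j)$ is $\nu$-regular for all $ij\in E(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\nu\le d/(8k)$. Put $\nu_{sL}=\nu$, and $\nu_{c-1}=\nu_c\,\delta(\nu_c)$ for $c=sL,\dots,1$. Let $t_1$ be given by Lemma~\ref{lem:SRL} for $\eta=\nu_0$. Put $\alpha=\nu_0\min\big(\frac\gamma2,\frac1{4t_1}\big)$ and $\eps_0=\alpha\nu$.

We begin with the small nodes. Apply Lemma~\ref{lem:SRL} with $\eta=\nu_0$ to $G[N_G(v)]$, which has between $pn/2$ and $2pn$ vertices. Consider the edges which meet an uncovered vertex, or lie within a part, in an irregular pair, or in a pair of $p$-density below $d$. By the codegree bound and Proposition~\ref{prop:ch}\ref{ch:edges}, their number is at most
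\[4\nu_0p^3n^2+\big(\nu_0+2\nu_0+\tfrac d2\big)p(2pn)^2\le4dp^3n^2 .\]
By~\eqref{eq:tri} they lie in at most $8dp^{\binom{s+1}2}n^s<\gamma p^{\binom s2}(pn)^s$ copies of $K_s$ in $N_G(v)$. So some copy avoids them, and the parts containing its vertices are pairwise $\nu_0$-regular. Take these parts as $B_1,\dots,B_s$; if $s=1$, take any part. Each has at least $pn/(4t_1)$ vertices, and together they have at most $s\nu_0n\le dn$.

We now add the large nodes $j$ in increasing order, shrinking the small sets as we go. For each neighbour $i<j$ of $j$ we define a set $Y_i$. If $i$ is large, $Y_i$ is the union of the clusters $V_a$ with $aq(i)\in E(R)$. If $i$ is small, $Y_i$ is the set of vertices with at least $dp|B_i|$ $G$-neighbours in the current $B_i$. In both cases
\[|Y_i|\ge\big(\tfrac{k-1}{k}+\tfrac\gamma3\big)n.\]
For large $i$ this follows from~\eqref{eq:R}. If it failed for a small $i$, then Proposition~\ref{prop:ch}\ref{ch:edges} would give
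\[e_G\big(B_i,V(G)\big)\le\Big((1+d)\big(\tfrac{k-1}{k}+\tfrac\gamma3\big)+d\Big)pn|B_i|,\]
contradicting the minimum degree of $G$.

There are at most $k$ sets $Y_i$, so they have at least $k\gamma n/3$ common vertices. At least $\gamma n/2$ of these lie outside $V_0$ and the small sets. Choose a cluster $V_{q(j)}$ in which these vertices make up at least a $\gamma/2$-fraction, and let $B_j$ be the set of them in this cluster. Then $q(j)q(i)\in E(R)$ for every large neighbour $i<j$.

For each small neighbour $i$ in turn, apply Lemma~\ref{lem:sub} to $(B_i,B_j)$ and replace both sets by the regular subpair. The density hypothesis holds because $B_j\subset Y_i$, however much $B_j$ has already shrunk.

In the whole construction there are at most $sL$ such applications, and we use the parameter $\nu_c$ in the $c$th. It keeps at least a $\nu_{c-1}/\nu_c$-fraction of every set. By induction and Proposition~\ref{prop:reg}\ref{reg:sub}, after it all pairs of small sets, and all pairs treated so far, are $\nu_c$-regular. In total every set keeps at least a $\nu_0$-fraction of its vertices, which gives the size bounds. Finally, for adjacent large nodes $i$ and $j$, the pair $(B_i,B_j)$ is an $\alpha$-subpair of an $\eps$-regular pair, and so is $\nu$-regular.
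\end{proof}

The embedding itself is the greedy procedure of Kohayakawa, R\"odl, Schacht and Szemer\'edi~\cite{KRSS}, which is also used in~\cite{ABEST}.

\begin{lemma}\label{lem:greedy}
For each $\eps'>0$ there is $\nu>0$ such that the following holds for each $\alpha>0$. Let $F$ be a graph on at most $L$ vertices with $\Delta(F)\le\Delta$, and let $D_0\subset D\subset V(F)$. Suppose each vertex of $D_0$ has degree at most $\Delta-1$ or has at most $\Delta-3$ neighbours in $D_0$. Let $A_y\subset V(G)$ have size at least $\alpha pn$ for $y\in D_0$, and at least $\alpha n$ otherwise, and let $(A_y,A_{y'})$ be $\nu$-regular for all $yy'\in E(F)$.

Then there is an embedding $\phi$ of $F[D]$ into $G$, with $\phi(y)\in A_y$ for all $y\in D$, such that $\big(A_y,\phi(N_F(y)\cap D)\big)$ is $\eps'$-extendable on $F-D$.
\end{lemma}
\begin{proof}
Put $\nu_L=\min\big(\eps',(d/2)^\Delta/(8\Delta)\big)$. Working downwards, choose $\nu_t\le\nu_{t+1}/3$ small enough for Lemma~\ref{lem:inh} with output $\nu_{t+1}$, and put $\nu=\nu_0$.

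We embed $D$ one vertex at a time, starting with $D_0$. For unembedded $y$, let $J_y$ be the set of images of its embedded neighbours. We maintain that after $t$ steps $(A_y,J_y)$ is $\nu_t$-extendable on the unembedded vertices. This holds for $t=0$; suppose it holds for $t$.

Write $U_y=N_\Gamma(J_y,A_y)$ and $I_y=N_G(J_y,A_y)$. Let $b(y)$ be the minimum of $2$ and the number of unembedded neighbours of $y$. Always $|J_y|+b(y)\le\Delta$. For $y\in D_0$, the hypothesis and our order give $|J_y|+b(y)\le\Delta-1$. So by \ref{E1}, \ref{E2} and~\eqref{eq:p},
\begin{equation}\label{eq:cand}
|I_y|\ge4\Delta\nu_t|U_y|\qquad\text{and}\qquad|I_y|\ge(d/2)^\Delta\alpha C^*\,p^{-b(y)}\log n .
\end{equation}
Let $w$ be the next vertex. We look for an unused $z\in I_w$ such that, for every unembedded neighbour $y$ of $w$,
\begin{enumerate}[label=\upshape(\roman*)]
\item $\deg_G(z,I_y)\ge(d-\nu_t)p|I_y|$,
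\item $\deg_\Gamma(z,U_y)=(1\pm\nu_t)p|U_y|$, and
\item for every unembedded neighbour $y'\ne w$ of $y$, the pair $\big(N_\Gamma(z,U_y),U_{y'}\big)$ is $\nu_{t+1}$-regular if $wy'\notin E(F)$, and $\big(N_\Gamma(z,U_y),N_\Gamma(z,U_{y'})\big)$ is $\nu_{t+1}$-regular if $wy'\in E(F)$.
\end{enumerate}
Setting $\phi(w)=z$ then completes the step.

By Proposition~\ref{prop:reg}\ref{reg:deg} and~\eqref{eq:cand}, condition (i) excludes at most $\Delta\nu_t|U_w|\le|I_w|/4$ vertices. In (ii) we have $b(w),b(y)\ge1$. In the first case of (iii) we have $b(y)=2$ and $b(w),b(y')\ge1$. In the second case we have $b(w)=b(y)=b(y')=2$. So by~\eqref{eq:cand} the size hypotheses of Proposition~\ref{prop:ch}\ref{ch:deg} and Lemma~\ref{lem:inh} hold, and these conditions exclude $O(p^{-b(w)}\log n)$ vertices. At most $L$ vertices are used. As $C^*$ is large,~\eqref{eq:cand} shows that a suitable $z$ exists.
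\end{proof}

We now cover all of $V_0$. Two devices from~\cite{ABET} stop the pieces interfering with each other. We embed inside a small random set, and we give priority to vertices whose neighbourhoods are filling up.

\begin{proof}[Proof of Lemma~\ref{lem:pre}]
We may assume $\eps'\le d$. Put $\eps_1=\eps'/4$ and $\mu=\eps_1^\Delta/4$. Let $\nu$ be given by Lemma~\ref{lem:greedy} for $\eps_1$. Let $\alpha$ and $\eps_0$ be given by Lemma~\ref{lem:real} for $\mu\nu/4$. Put $\eps=\min(\eps_0,\eps_1,\alpha\mu\nu/4)$.

Match each $v\in V_0$ with its own $x\in X$. For each such pair, take $T,Q^*,h$ from Lemma~\ref{lem:temp}, and $(B_j),q$ from Lemma~\ref{lem:real}. Take also a walk $Q_0,\dots,Q_{k^2}$ in $R$ from $q\circ Q^*$ to $Q$. For $\dist(x,y)\ge k$ put
\[g_x(y)=Q_j(\sigma(y)),\qquad\text{where } j=\min\big(\dist(x,y)-k,\,k^2\big).\]
This is a homomorphism. It equals $q\circ h$ at distance $k$ from $x$, and $Q\circ\sigma$ at distance at least $\ell$.

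Consider all the sets $B_j$, for all $v$, and all those sets $N_\Gamma(J,V_a)$ with $|J|\le\Delta$ which have at least $p^\Delta n/(4r)$ elements. There are at most $n^{\Delta+2}$ of them, and by~\eqref{eq:p} each has size at least a large multiple of $\log n$. Choose $S\subset V(G)$ by including each vertex independently with probability $\mu$. By Chernoff's inequality we can fix $S$ so that each of these sets $W$ satisfies
\begin{equation}\label{eq:S}
\mu|W|/2\le|S\cap W|\le2\mu|W| .
\end{equation}

We build $\phi$ in rounds, writing $Z$ for its current image. In each round we pick some $v\in V_0\setminus Z$ and embed the ball of radius $k$ about its partner $x$, with $\phi(x)=v$ and all other images in $S$. We stop when $V_0\subset Z$. Each round adds at most $L$ vertices, so $|Z|\le L|V_0|=o(n)$ throughout.

Call $v\in V_0\setminus Z$ \emph{urgent} if $\deg_\Gamma(v,Z)>\alpha\mu pn/8$. We pick an urgent vertex whenever there is one. Since $Z$ only grows, Proposition~\ref{prop:ch}\ref{ch:small} shows that only $O(1/p)$ vertices ever become urgent, so none waits more than $O(1/p)$ rounds. Hence the vertex $v$ we pick always has
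\[\deg_\Gamma(v,Z)\le\alpha\mu pn/8+O(1/p)\le\alpha\mu pn/4 .\]
With~\eqref{eq:S}, this shows that $|(B_j\cap S)\setminus Z|\ge\mu|B_j|/4$ for the small nodes $j$ of its template. The same holds for the large nodes, because $|Z|=o(n)$.

To carry out the round, let $F$ be the subgraph of $H$ induced by the vertices at distance between $1$ and $k+2$ from $x$. Put
\[
A_y=\begin{cases}(B_{h(y)}\cap S)\setminus Z&\text{if }\dist(x,y)\le k,\\ V_{g_x(y)}&\text{otherwise.}\end{cases}
\]
By Proposition~\ref{prop:reg}\ref{reg:sub}, $(A_y,A_{y'})$ is $\nu$-regular for every edge $yy'$ of $F$. Indeed, if both ends are within distance $k$ of $x$, it is a $\frac\mu4$-subpair of a $\frac{\mu\nu}4$-regular pair. Otherwise it is an $\frac{\alpha\mu}4$-subpair of $(V_{g_x(y)},V_{g_x(y')})$.

Let $D_0$ be the set of vertices which $h$ maps to small nodes. Neighbours of $x$ have degree at most $\Delta-1$ in $F$. By \ref{T3}, the other vertices of $D_0$ have at most $\Delta-3$ neighbours in $D_0$. So Lemma~\ref{lem:greedy}, with $\alpha\mu/(8r_1)$ in place of $\alpha$, embeds the vertices of $F$ within distance $k$ of $x$. None of their sets $A_y$ contains $v$, and by \ref{T1} the neighbours of $x$ are embedded in $N_G(v)$. We may therefore put $\phi(x)=v$, which completes the round.

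Let $D$ be the final domain of $\phi$. On $H-D$ put $g=g_x$ within distance $\ell$ of each $x\in X$ that was used, and $g=Q\circ\sigma$ elsewhere. These balls are disjoint, so $g$ is a homomorphism, and \ref{P1} and \ref{P2} hold.

The clusters meet $Z=\phi(D)$ only in $S$. So by \ref{G1} and~\eqref{eq:S}, each vertex $u$ in a cluster has $\deg_\Gamma(u,Z\cap V_b)\le4\mu p|V_b|\le\eps_1p|V_b|$ for all $b$. Proposition~\ref{prop:del} now gives \ref{P3}.

Finally, $(V_{g(y)},J_y)$ is $\eps_1$-extendable on $H-D$. For vertices $y$ with $J_y\ne\emptyset$, and the edges at them, this is the conclusion of Lemma~\ref{lem:greedy} in the relevant round. For all other vertices and edges it holds because $\cV$ is $\eps$-regular on $R$. By \ref{E1} and~\eqref{eq:S}, deleting $Z$ removes at most $\eps_1^\Delta p^{|J_y|}|V_{g(y)}|$ vertices from $N_\Gamma(J_y,V_{g(y)})$. Hence \ref{E1}--\ref{E3} hold for $(V'_{g(y)},J_y)$ with parameter $\eps'$. Here we use Proposition~\ref{prop:reg}\ref{reg:sub} for \ref{E3}, and for \ref{E2} the inequality $(d-\eps_1)^j-\eps_1^\Delta\ge(d-2\eps_1)^j$, valid for $1\le j\le\Delta$. This is \ref{P4}.
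\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps'=\min(\eBL,d)$. In turn, take $\eps$ from Lemma~\ref{lem:pre}, then $r_1$ and $C_0$ from Lemma~\ref{lem:G}, and then $\beta^*=\beta$ from Lemma~\ref{lem:H}. Let $C^*$ be sufficiently large. Let $R,R',\cV,V_0$ be given by Lemma~\ref{lem:G}, and fix an ordered clique $Q$ of $R$.

Cut a bandwidth ordering of $H$ into at most $2/\beta$ consecutive blocks of $\lfloor\beta n\rfloor$ vertices, the last possibly smaller. Some block contains at least $\beta C^*p^{-2}/2$ special vertices. Numbering the blocks consecutively so that this one is block $0$ gives a $\beta$-levelling $\tau$. Since $C^*\ge2C_0\Delta^{2\ell+1}/\beta$, we can greedily choose on level $0$ a set $X$ of $|V_0|$ special vertices at pairwise distances greater than $2\ell$.

Lemma~\ref{lem:pre} gives $D$, $\phi$ and $g$, and with them the sets $V'_a$ and $J_y$. By \ref{P1}, the sets $V'_a$ partition $V(G)\setminus\phi(D)$. Since $\dist(y,X)\ge|\tau(y)|$, properties \ref{P2} and \ref{P3} allow us to apply Lemma~\ref{lem:H} to $H-D$ with $n_a=|V'_a|$. Let $f$ be the resulting homomorphism.

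The vertices $y$ with $J_y\neq\emptyset$, and their neighbours, lie within distance $k+2\le\ell$ of $X$, so $f$ agrees with $g$ on them. By \ref{P3} and \ref{P4}, the family $(V'_{f(y)},J_y)$ is therefore $\eps'$-extendable on $H-D$. Only $O(p^{-2})=o(n)$ of the sets $J_y$ are nonempty, and the other conditions on them in Lemma~\ref{lem:BL} follow from $\Delta(H)\le\Delta$.

That lemma now gives an embedding $\psi$ of $H-D$ with $\psi(y)\in N_G(J_y,V'_{f(y)})$ for all $y$. Together, $\phi$ and $\psi$ embed $H$ into $G$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The range of $s$}
When $s$ is large, all copies of $K_s$ in a neighbourhood may sit on a vanishing fraction of its edges. One can then keep these copies and still isolate the neighbourhood, much as in~\cite{HLS}.

\begin{proposition}\label{prop:counter}
Let $s\ge6$ and $p=n^{-2/(s+2)}\log n$. Then a.a.s.\ $\Gamma=G(n,p)$ has a spanning subgraph $G$ with $\delta(G)\ge(1-o(1))pn$, in which every neighbourhood contains at least $4^{-s}p^{\binom s2}(pn)^s/s!$ copies of $K_s$, and which does not contain the square of a Hamilton cycle.
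\end{proposition}

Suppose $\Delta\ge4$, $s\ge2\Delta-2$ and $k>s$, and let $\gamma$ be small. Then this $p$ satisfies $p\gg(\log n/n)^{1/\Delta}$. The square of $C_n$ is $4$-regular and $5$-colourable, has bandwidth at most $4$, and each of its vertices sees at most $4$ colours. So Theorem~\ref{thm:main} would be false without the second condition on $p$.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Fix a vertex $v$, and put $W=N_\Gamma(v)$ and $A=V(\Gamma)\setminus(W\cup\{v\})$. Call an edge \emph{red} if it lies in a copy of $K_s$ inside $W$. To obtain $G$, delete all other edges inside $W$. Delete also every edge $wu$ with $w\in W$ and $u\in A$ such that $u$ is $\Gamma$-adjacent to a red neighbour of $w$.

A triangle of $G$ with two vertices in $W$ now has no vertex in $A$. Suppose $v,y_1,\dots,y_{n-1}$ is the cyclic order of a squared Hamilton cycle. Then $y_1,y_2\in W$, and by induction all $y_i$ lie in $W$. This is impossible, since a.a.s.\ $|W|=o(n)$.

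A.a.s.\ $\Gamma$ has degrees $(1+o(1))pn$ and codegrees at most $2p^2n$. By Theorem~\ref{thm:ext} with $i=2$ and $j=s-1$, each vertex is in at most $(\log n)^{O(1)}$ red edges. So every vertex loses at most $p^2n(\log n)^{O(1)}=o(pn)$ edges.

The vertex $v$ keeps all copies of $K_s$ in its neighbourhood, and there are enough of them by Theorem~\ref{thm:ext} with $i=1$ and $j=s$. For $u\ne v$, let $A_u$ be the set of vertices of $A\setminus\{u\}$ which are not $\Gamma$-adjacent to any red neighbour of $u$. No edge inside $A_u\cup\{u\}$ is deleted, and a.a.s.\ $|A_u|\ge n/2$ for all $u$.

Reveal the pairs at $v$, and then all other pairs not inside $A\cup\{u\}$. This determines $A_u$ and leaves the pairs inside $A_u\cup\{u\}$ random. Suppose $|A_u|\ge n/2$. By Janson's inequality~\cite[Theorem~2.14]{JLR}, the probability that $N_\Gamma(u,A_u)$ contains fewer than half the expected number of copies of $K_s$ is at most
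\[\exp\Big(-\Omega\Big(\min_{1\le j\le s}n^jp^{\binom{j+1}2}\Big)\Big)\le\exp\big(-\Omega(p^{-1/2})\big).\]
A union bound over $u$ completes the proof.
\end{proof}

\subsection{What is not covered}
The squared cycle has maximum degree $4$, so this example says nothing about $\Delta\in\{2,3\}$. For these two values and $s>\Delta$, neither our argument nor that of~\cite{ABEST} decides whether the first condition on $p$ suffices by itself. We have also not treated the auxiliary variant in~\cite{ABEST} which permits sparing use of a $(k+1)$st colour.

\end{document}
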